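# A SHORT PROOF OF THE BOUNDARY LIMIT THEOREMS FOR THE NPMLE OF A DECREASING DENSITY

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Kulikov and Lopuhaä on the limit distribution of the Grenander estimator at distance $cn^{-\alpha}$ from a boundary of the support. The value of the estimator at a point minimizes a random convex function, so it suffices to find the limit of that function at two fixed arguments. This is done with Donsker's theorem and Doob's inequality. One argument covers all $0<\alpha<1$ and both ends of the support, without strong approximation, a switching relation or an arg max theorem.

**1. Introduction.** A monotone density can be estimated by maximum likelihood without choosing a smoothing parameter. For a sample from a nonincreasing density $f$ on $[0,\infty)$, with distribution function $F$, Grenander [6] found that the nonparametric maximum likelihood estimator $\hat f_n$ is the left derivative of the least concave majorant (LCM) of the empirical distribution function $F_n$. Its cube-root limit at a fixed interior point is due to Prakasa Rao [14]. Groeneboom [7] derived it again by switching to the location of the maximum of $F_n(t)-at$, and this has become the usual method.

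The boundary behaves differently. Woodroofe and Sun [17] proved that $\hat f_n(0+)$ is inconsistent for $f(0)$, and Balabdaoui et al. [2] described the estimator on the scale of the smallest observation. Kulikov and Lopuhaä [12] treated the intermediate points $cn^{-\alpha}$, $0<\alpha<1$. If the first nonvanishing derivative of $f$ at zero has order $k$, they obtain three limit laws, according as $\alpha$ is larger than, equal to or smaller than $1/(2k+1)$. Their proof combines switching, the Hungarian embedding and the arg max theorem of Kim and Pollard [10]. Most of its length goes into showing, for each regime in turn, that an arg max is bounded in probability.

In this paper we reprove that theorem under its original hypotheses. We start from the observation that

$$\hat f_n(x)\quad\text{minimizes the convex function}\quad a\mapsto\sup_{y\ge0}\{F_n(y)-a(y-x)\}.$$

Convergence of the minimizer of a convex function can be read off from the values of the function, and here these values are suprema, which depend continuously on the underlying process. The three regimes then differ only in a Taylor expansion.

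Section 2 explains the method and states two lemmas on convex functions. The theorem at zero is proved in Section 3, and its counterpart at the upper endpoint in Section 4. Section 5 relates the argument to earlier ones. The lemmas are proved in Section 6.

**2. Preliminaries.** Let $z$ be a real function on an interval $I$ that has $0$ in its interior, and put

$$z^*(a)=\sup_{t\in I}\{z(t)-at\},\qquad a\in\mathbb R.$$

This is the smallest intercept of a line with slope $a$ that lies above $z$. As a supremum of affine functions of $a$, it is convex, with values in $(-\infty,\infty]$.

LEMMA 2.1. *Suppose that $z^*(a)<\infty$ for some $a$, and let $\hat z$ be the LCM of $z$ on $I$.*

(i) *The set of minimizers of $z^*$ is the interval $[\hat z'(0+),\hat z'(0-)]$.*

(ii) *If $z$ is continuous, $z(0)=0$ and $\limsup_{t\downarrow0}z(t)/t=\infty$, then this interval is a single point.*

We will rescale $F_n$ around the point of interest to a process $Z_n$, which converges on compact sets to a Brownian motion with drift, $Z$. By Lemma 2.1, the normalized estimator minimizes $Z_n^*$ and its proposed limit is the only minimizer of $Z^*$. The next lemma therefore reduces the problem to the convergence of $Z_n^*$ at two points. It is a one-dimensional form of the well-known convexity argument for M-estimators; see Hjort and Pollard [9] and Ferger [5].

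LEMMA 2.2. *Let $\Phi_n,\Phi:\mathbb R\to(-\infty,\infty]$ be random convex functions, minimized by random variables $\theta_n$ and $\theta$, and let $J$ be an open interval. Suppose that, almost surely, $\Phi$ is finite on $J$ and $\theta$ is its only minimizer and lies in $J$. If*

$$(\Phi_n(a),\Phi_n(b))\xrightarrow{d}(\Phi(a),\Phi(b))\qquad\text{for all }a,b\in J,$$

*then $\theta_n\xrightarrow{d}\theta$.*

Apart from basic properties of weak convergence, we use the following classical facts without proof.

- *Donsker's theorem* ([3], Section 14). If $G_j$ is the empirical distribution function of $j$ independent uniform variables on $[0,1]$, then $\sqrt j\,(G_j(u)-u)$ converges in distribution in $D[0,1]$ to a Brownian bridge.
- *Doob's inequality.* If $R(t)$, $t\ge M$, is a reverse martingale with right- or left-continuous paths, then $P\{\sup_{t\ge M}|R(t)|>\varepsilon\}\le \varepsilon^{-2}ER(M)^2$.
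- *Approximation* ([3], Theorem 3.2). Suppose that random vectors satisfy $Y_{n,M}\xrightarrow{d}Y_M$ as $n\to\infty$, that $Y_M\xrightarrow{d}Y$ as $M\to\infty$, and that $\lim_M\limsup_nP\{Y_{n,M}\ne Y_n\}=0$. Then $Y_n\xrightarrow{d}Y$.
- *Brownian paths.* A standard two-sided Brownian motion $W$ with $W(0)=0$ satisfies, almost surely,

$$\lim_{|t|\to\infty}\frac{W(t)}t=0,\qquad \sup_{t>0}W(t)=\sup_{t<0}W(t)=\infty,\qquad \limsup_{t\downarrow0}\frac{W(t)}t=\infty.\tag{2.1}$$

**3. Behavior near zero.** The hypotheses of [12] on the nonincreasing density $f$ are the following, where derivatives at zero are limits from the right.

(C1) $f(0)=f(0+)$ is finite and positive.

(C2) There is an integer $k\ge1$ such that $f^{(k)}$ is bounded on $[0,\infty)$, $f^{(k)}(0)\neq0$, and $f^{(i)}(0)=0$ for $1\le i<k$.

As in [12], $D[Z(t)](s)$ is the right derivative at $s$ of the LCM of $Z$ over $\mathbb R$, and $D_{\mathrm R}[Z(t)](s)$ is the same quantity for the LCM over $[0,\infty)$.

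THEOREM 3.1 (Kulikov and Lopuhaä). *Assume* (C1) *and* (C2), *fix $c>0$, and let $n\to\infty$.*

(i) *If $1/(2k+1)<\alpha<1$, then with $A_1=(c/f(0))^{1/2}$,*

$$A_1n^{(1-\alpha)/2}\{\hat f_n(cn^{-\alpha})-f(cn^{-\alpha})\}\xrightarrow{d}D_{\mathrm R}[W(t)](1).$$

(ii) *If $\alpha=1/(2k+1)$, then with $B_{2k}=\{f(0)^{1/2}(k+1)!/|f^{(k)}(0)|\}^{2/(2k+1)}$ and $A_{2k}=(B_{2k}/f(0))^{1/2}$,*

$$A_{2k}\Big[n^{(1-\alpha)/2}\{\hat f_n(cB_{2k}n^{-\alpha})-f(cB_{2k}n^{-\alpha})\}+\frac{f^{(k)}(0)(cB_{2k})^k}{k!}\Big]\xrightarrow{d}D_{\mathrm R}[W(t)-t^{k+1}](c).$$

(iii) *If $0<\alpha<1/(2k+1)$, then with $A_{3k}=(2(k-1)!)^{1/3}|f(0)f^{(k)}(0)c^{k-1}|^{-1/3}$,*

$$A_{3k}n^{1/3+\alpha(k-1)/3}\{\hat f_n(cn^{-\alpha})-f(cn^{-\alpha})\}\xrightarrow{d}D[W(t)-t^2](0).$$

We treat the three cases, and those of Section 4, together. Let $f\le K<\infty$ be a nonincreasing density on $S$, where $S$ is $[0,\infty)$ or $[0,1]$. Take interior points $x_n$ of $S$ and widths $h_n>0$ such that

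$$f(x_n)\to\lambda>0,\qquad h_n\to0,\qquad r_n:=(nh_n/\lambda)^{1/2}\to\infty.$$

For $t$ in $I_n=\{t:x_n+h_nt\in S\}$, define

$$Z_n(t)=\frac{r_n}{h_n}\{F_n(x_n+h_nt)-F_n(x_n)-f(x_n)h_nt\}.$$

The left derivative at zero of the LCM of $Z_n$ is

$$\theta_n=r_n\{\hat f_n(x_n)-f(x_n)\}.$$

Write $Z_n=W_n+d_n$, where

$$W_n(t)=\frac{r_n}{h_n}\{(F_n-F)(x_n+h_nt)-(F_n-F)(x_n)\},\qquad d_n(t)=\int_0^tr_n\{f(x_n+h_ns)-f(x_n)\}\,ds.$$

Since $f$ is nonincreasing, $d_n$ is concave. We make three assumptions.

(A1) There is a closed interval $I$, with $0$ in its interior, such that for each $M>0$ we have $I_n\cap[-M,M]=I\cap[-M,M]$ for all large $n$.

(A2) $r_n\{f(x_n+h_nt)-f(x_n)\}$ converges to a continuous function $\psi(t)$, uniformly on compact subsets of $I$.

Then $d_n$ converges uniformly on these sets to the concave function $d(t)=\int_0^t\psi(s)\,ds$. Let $a_+=\lim_{t\to\infty}d(t)/t$ and $a_-=\lim_{t\to-\infty}d(t)/t$, with the convention that $a_+=-\infty$ if $I$ is bounded above and $a_-=\infty$ if $I$ is bounded below.

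(A3) The interval $J=(a_+,a_-)$ is not empty.

All that we need to know about the sample is contained in the next lemma.

LEMMA 3.1. *Assume* (A1) *and* (A2), *and let $M,\varepsilon>0$.*

(i) *$W_n$ converges in distribution to $W$ in the Skorokhod space on $I\cap[-M,M]$.*

(ii) *We have*

$$\limsup_{n\to\infty}P\{|W_n(t)|>\varepsilon|t|\text{ for some }t\in I_n\text{ with }|t|>M\}\le\frac{2K^2}{\lambda^2\varepsilon^2M}.$$

PROPOSITION 3.1. *Assume* (A1)–(A3). *The LCM on $I$ of $Z=W+d$ almost surely has a derivative $\theta$ at zero, and $\theta_n\xrightarrow{d}\theta$.*

PROOF. We apply Lemma 2.2 to $Z_n^*$ and $Z^*$. By Lemma 2.1(i), $\theta_n$ minimizes $Z_n^*$. For fixed $a$, the value $Z_n^*(a)$ is finite as soon as $f(x_n)+a/r_n\ge0$, and hence for all large $n$.

First consider $Z^*$. For $a\in J$ there is an $\varepsilon>0$ such that

$$d(t)-at\le-2\varepsilon|t|\qquad\text{for all }t\in I\text{ with }|t|\text{ large}.\tag{3.1}$$

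For $a\notin J$, concavity gives $d(t)\ge at$ on all of $(0,\infty)$ or on all of $(-\infty,0)$. By (2.1), therefore, $Z^*$ is almost surely finite on $J$ and infinite elsewhere. The last part of (2.1) and Lemma 2.1(ii) show that $Z^*$ has a unique minimizer $\theta=\hat Z'(0)$, which must lie in $J$.

Next, let $Z_{n,M}^*$ and $Z_M^*$ denote the suprema restricted to $|t|\le M$. Fix $a\in J$, take $\varepsilon$ from (3.1), and let $M$ be large. By concavity, $(d_n(t)-at)/|t|$ does not increase as $t$ moves away from zero. At those of the points $\pm M$ that belong to $I$, it converges to a limit that is at most $-2\varepsilon$. Hence, for large $n$,

$$d_n(t)-at\le-\varepsilon|t|\qquad\text{for all }t\in I_n\text{ with }|t|>M.$$

Outside the event in Lemma 3.1(ii), all such $t$ satisfy $Z_n(t)-at\le0=Z_n(0)$ and can be dropped from the supremum. Thus

$$\lim_{M\to\infty}\limsup_{n\to\infty}P\{Z_n^*(a)\ne Z_{n,M}^*(a)\}=0.\tag{3.2}$$

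Finally, let $a,b\in J$. A supremum is continuous for uniform convergence, so Lemma 3.1(i) gives

$$(Z_{n,M}^*(a),Z_{n,M}^*(b))\xrightarrow{d}(Z_M^*(a),Z_M^*(b)).$$

The right-hand side increases to $(Z^*(a),Z^*(b))$ as $M\to\infty$. By (3.2) and the approximation theorem, $(Z_n^*(a),Z_n^*(b))\xrightarrow{d}(Z^*(a),Z^*(b))$, and Lemma 2.2 applies. $\square$

PROOF OF THEOREM 3.1. Put $\lambda=f(0)$ and $\gamma=|f^{(k)}(0)|/k!$. Monotonicity forces $f^{(k)}(0)<0$, so Taylor's formula gives, as $x\downarrow0$,

$$f'(x)=-k\gamma x^{k-1}(1+o(1)),\qquad f(x)=\lambda-\gamma x^k(1+o(1)).\tag{3.3}$$

In each case we choose $x_n$ and $h_n$ and apply Proposition 3.1.

(i) Take $x_n=h_n=cn^{-\alpha}$. Then $I=[-1,\infty)$ and $r_n=A_1n^{(1-\alpha)/2}\to\infty$. Since $r_nh_n^k=O(n^{(1-(2k+1)\alpha)/2})\to0$, (3.3) gives $\psi=0$, so that $J=(0,\infty)$. The process $W(s-1)-W(-1)$, $s\ge0$, is a Brownian motion. Hence $\theta$ is distributed as $D_{\mathrm R}[W(t)](1)$.

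(ii) Take $h_n=B_{2k}n^{-\alpha}$ and $x_n=ch_n$. Then $I=[-c,\infty)$ and $r_n=A_{2k}n^{(1-\alpha)/2}$, and the definition of $B_{2k}$ gives

$$\gamma r_nh_n^k=\gamma A_{2k}B_{2k}^k=k+1.$$

By (3.3), $\psi(t)=(k+1)\{c^k-(c+t)^k\}$. Therefore

$$d(t)=c^{k+1}+(k+1)c^kt-(c+t)^{k+1}$$

and $J=\mathbb R$. After the shift $s=c+t$, we see that $\theta$ is distributed as $D_{\mathrm R}[W(t)-t^{k+1}](c)+(k+1)c^k$. The sequence in the theorem equals $\theta_n-\gamma A_{2k}B_{2k}^kc^k=\theta_n-(k+1)c^k$, which proves (ii).

(iii) Take $x_n=cn^{-\alpha}$, $\beta_n=k\gamma x_n^{k-1}$ and $h_n=(4\lambda/(n\beta_n^2))^{1/3}$. Then $r_nh_n\beta_n=2$ and

$$r_n=\Big(\frac{2n}{\lambda\beta_n}\Big)^{1/3}=A_{3k}n^{1/3+\alpha(k-1)/3}\to\infty.$$

Moreover $(h_n/x_n)^3=O(n^{(2k+1)\alpha-1})\to0$, so $I=\mathbb R$. By the mean value theorem and (3.3),

$$r_n\{f(x_n+h_nt)-f(x_n)\}=-r_nh_n\beta_nt\,(1+o(1))\to-2t,$$

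uniformly on compact sets. Thus $d(t)=-t^2$, $J=\mathbb R$ and $\theta=D[W(t)-t^2](0)$. $\square$

REMARK 3.1. Condition (C2) was used only through (3.3). In particular, no smoothness of $f$ is needed outside a neighborhood of zero.

**4. Behavior near the end of the support.** Now let $f$ be supported on $[0,1]$. Since $F_n=1$ on $[1,\infty)$, we may compute its LCM on $S=[0,1]$. With derivatives at $1$ taken as limits from the left, the hypotheses are as follows.

(C3) $f(1)=f(1-)$ is finite and positive.

(C4) There is an integer $k\ge1$ such that $f^{(k)}$ is bounded on $[0,1]$, $f^{(k)}(1)\ne0$, and $f^{(i)}(1)=0$ for $1\le i<k$.

Let $\tilde A_1,\tilde A_{2k},\tilde B_{2k},\tilde A_{3k}$ be the constants of Theorem 3.1 with $f(1)$ and $f^{(k)}(1)$ in place of $f(0)$ and $f^{(k)}(0)$. Write $\Delta_n(y)=f(1-y)-\hat f_n(1-y)$.

THEOREM 4.1. *Assume* (C3) *and* (C4), *and fix $c>0$. For $\alpha$ as in parts* (i), (ii) *and* (iii) *of Theorem* 3.1, *respectively,*

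$$\tilde A_1n^{(1-\alpha)/2}\Delta_n(cn^{-\alpha})\xrightarrow{d}D_{\mathrm R}[W(t)](1),$$

$$\tilde A_{2k}\Big[n^{(1-\alpha)/2}\Delta_n(c\tilde B_{2k}n^{-\alpha})-\frac{|f^{(k)}(1)|(c\tilde B_{2k})^k}{k!}\Big]\xrightarrow{d}D_{\mathrm R}[W(t)-t^{k+1}](c),$$

$$\tilde A_{3k}n^{1/3+\alpha(k-1)/3}\Delta_n(cn^{-\alpha})\xrightarrow{d}D[W(t)-t^2](0).$$

PROOF. By (C4), $f$ is bounded. The function $g(y)=2f(1)-f(1-y)$ satisfies (3.3) with $\lambda=f(1)$ and $\gamma=|f^{(k)}(1)|/k!$. Let $y_n$, $h_n$, $I$, $\psi$, $d$ and $\theta$ be the points, widths and limits that the proof of Theorem 3.1 attaches to these values of $\lambda$ and $\gamma$. For $x_n=1-y_n$,

$$r_n\{f(x_n+h_nt)-f(x_n)\}=-r_n\{g(y_n-h_nt)-g(y_n)\}\to-\psi(-t),$$

uniformly on compact subsets of $-I$. So (A1)–(A3) hold with interval $-I$ and drift $d(-t)$. Reversing time preserves the law of $W$ and changes the sign of the slope of the LCM. Proposition 3.1 therefore gives $r_n\Delta_n(y_n)\xrightarrow{d}\theta$. In the second case the constant subtracted is again $(k+1)c^k$. $\square$

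REMARK 4.1. The constant printed in Theorem 4.1(iii) of [12] is $((k-1)!)^{1/3}|4f(1)f^{(k)}(1)c^{k-1}|^{-1/3}$, which is half of our $\tilde A_{3k}$. With that constant the limit is $\frac12D[W(t)-t^2](0)$, the law of $\arg\max\{W(t)-t^2\}$, so the printed statement is off by a factor of $2$. The other constants agree.

**5. A comparison with earlier proofs.** The only other proof of Theorem 3.1 that we know is the original one, from which we have taken the orders of the widths $h_n$. For related results there are two established routes.

The first is switching. A streamlined version, and the work closest to ours, is that of Cator [4], who studies a fixed interior point and derives the limit law in the white noise model. It requires a switching relation, tightness of the arg max, the arg max theorem with its uniqueness condition, and a second switch in the limit. The switching relation itself needs some care, as shown in [2]. Lemmas 2.1 and 2.2 replace these steps, except that a tail bound is still needed. That bound is (3.2), and it costs one application of Doob's inequality for all regimes together.

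The second route, which goes back to [14], first truncates the majorant to a bounded window. Anevski and Hössjer [1] give a general version for a fixed interior point and drift $A|t|^p$. Here one must show that truncation hardly changes the slope, and then deal with the discontinuity of the slope as a functional of the path. Both questions are simpler for suprema: truncation leaves them unchanged with high probability, and they are Lipschitz in the path. For isotonic regression, Han and Kato [8] obtain boundary limits with error bounds from the max–min formula. Mallick, Sarkar and Kuchibhotla [13] treat interior points under a condition of the same form as (A2).

The individual ingredients of our proof are known. The splitting into noise and concave drift, and the use of the roughness of Brownian motion to exclude a kink at zero, appear in [1]. The linear bound on the drift obtained from concavity is used in [4]. Martingale arguments for truncation are classical in this subject (see the account in [1]), as is the reverse martingale of Lemma 3.1(ii) (see [16]). Lemma 2.1(i) is standard conjugate duality [15], which was used in [2] to prove switching relations. Knight [11] applied convex minimization to estimators defined by a supporting line in a regression model. Our contribution is to apply the convexity argument to the conjugate $Z_n^*$, and so to prove all the boundary results at once.

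**6. Proofs.**

PROOF OF LEMMA 2.1. (i) A line lies above $z$ if and only if it lies above $\hat z$. Hence

$$z^*(a)=\sup_{t\in I}\{\hat z(t)-at\}\ge\hat z(0).$$

Equality means that $\hat z(t)\le\hat z(0)+at$ for all $t\in I$. By concavity this holds precisely when $\hat z'(0+)\le a\le\hat z'(0-)$. Such $a$ exist, because $0$ is interior to $I$.

(ii) Suppose that $a<b$ both give the minimal value $m$. Then $m>0$, since $z(t)>at$ for some $t>0$. With $\bar a=(a+b)/2$, the inequality $z(t)\le m+\min(at,bt)$ reads

$$z(t)-\bar at\le m-\tfrac12(b-a)|t|.$$

By continuity, the left-hand side is also at most $m/2$ in a neighborhood of zero. Together these bounds give $z^*(\bar a)<m$, a contradiction. $\square$

PROOF OF LEMMA 2.2. Let $a<b$ be points of $J$. If $\theta_n\ge b$, then convexity gives $\Phi_n(b)\le\max\{\Phi_n(a),\Phi_n(\theta_n)\}=\Phi_n(a)$. If $\theta\le a$, then $\Phi(a)<\Phi(b)$, since a convex function increases strictly to the right of a unique minimizer. By the portmanteau theorem,

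$$\liminf_nP\{\theta_n<b\}\ge\liminf_nP\{\Phi_n(a)<\Phi_n(b)\}\ge P\{\Phi(a)<\Phi(b)\}\ge P\{\theta\le a\}.$$

Letting $a\uparrow b$ gives $\liminf_nP\{\theta_n<b\}\ge P\{\theta<b\}$. By symmetry, $\liminf_nP\{\theta_n>b\}\ge P\{\theta>b\}$. Hence $P\{\theta_n\le b\}\to P\{\theta\le b\}$ for every $b\in J$ that is not an atom of $\theta$. Since $P\{\theta\in J\}=1$, the lemma follows. $\square$

PROOF OF LEMMA 3.1. By (A2) and $r_n\to\infty$,

$$f(x_n+h_nt)\to\lambda\qquad\text{uniformly on compact subsets of }I.\tag{6.1}$$

(i) Write $I\cap[-M,M]=[l,m]$, and set

$$q_n=F(x_n+h_nm)-F(x_n+h_nl),\qquad H_n(t)=\frac{F(x_n+h_nt)-F(x_n+h_nl)}{q_n}.$$

By (6.1), $q_n\sim\lambda h_n(m-l)$ and $H_n(t)\to H(t)=(t-l)/(m-l)$ uniformly on $[l,m]$.

The number $N_n$ of observations in the window $(x_n+h_nl,x_n+h_nm]$ is binomial$(n,q_n)$. Given $N_n$, their positions on the $t$-scale are independent with distribution function $H_n$. Take uniform empirical distribution functions $G_j$ independent of $N_n$, with $G_0=0$. Then the process $W_n(t)-W_n(l)$ has the law of $(q_n/(\lambda h_n))^{1/2}V_n(H_n(t))$, where

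$$V_n(u)=\sqrt{\frac{N_n}{nq_n}}\,\sqrt{N_n}\,\{G_{N_n}(u)-u\}+u\,\frac{N_n-nq_n}{\sqrt{nq_n}}.$$

Since $q_n\to0$ and $nq_n\to\infty$, the ratio $N_n/(nq_n)$ tends to $1$ in probability, and the last fraction converges in distribution to a standard normal variable $\xi$. Donsker's theorem, applied conditionally on $N_n$, shows that $V_n$ converges in distribution to $V(u)=B(u)+u\xi$, with $B$ a Brownian bridge independent of $\xi$. This is a Brownian motion on $[0,1]$.

As $V$ is continuous, $W_n-W_n(l)$ converges in distribution to $(m-l)^{1/2}V\circ H$, which has the law of $W-W(l)$. Subtracting the values at $t=0$ proves (i).

(ii) Consider $t>M$. If $M\notin I$, then $I_n$ contains no such $t$ for large $n$. Otherwise put, for $t\ge M$,

$$p_n(t)=F(x_n+h_nt)-F(x_n),\qquad R_n(t)=\frac{F_n(x_n+h_nt)-F_n(x_n)}{p_n(t)}-1.$$

By (6.1), $p_n(M)\sim\lambda h_nM$. Let $M\le s<t$. Given $R_n(u)$ for all $u\ge t$, each observation in $(x_n,x_n+h_nt]$ lies in $(x_n,x_n+h_ns]$ with probability $p_n(s)/p_n(t)$. So $R_n$ is a reverse martingale, and the binomial variance gives $ER_n(M)^2\le1/(np_n(M))$.

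Because $p_n(t)\le Kh_nt$,

$$\frac{|W_n(t)|}{t}=\frac{r_np_n(t)}{h_nt}\,|R_n(t)|\le Kr_n|R_n(t)|.$$

Doob's inequality now yields

$$P\Big\{\sup_{t\ge M}\frac{|W_n(t)|}t>\varepsilon\Big\}\le\frac{K^2r_n^2}{\varepsilon^2np_n(M)}\to\frac{K^2}{\lambda^2\varepsilon^2M}.$$

The same calculation with the intervals $(x_n+h_nt,x_n]$ gives the same bound for $t<-M$. $\square$
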